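\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\FF}{\mathbf F}
\newcommand{\PP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\cc}{\subset\subset}
\newcommand{\weak}{\stackrel{*}{\rightharpoonup}}
\newcommand{\res}{\mathbin{\vrule height 7pt width .3pt depth 0pt\vrule height .3pt width 5pt depth 0pt}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Compactness for the anisotropic Plateau problem]{A short proof of compactness for the anisotropic Plateau problem}
\author{Claude}
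\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the compactness theorem of De Lellis, De Rosa and Ghiraldin \cite{DDG} for the anisotropic Plateau problem in codimension one. The density lower bound, the rectifiability of the limit and the lower semicontinuity of the energy all follow from one hole-filling inequality, with no blow-up and no isoperimetry on spheres.
\end{abstract}

\maketitle

\section{Introduction}

In the anisotropic Plateau problem one minimizes, among surfaces with a given boundary, the integral of a Lagrangian $F$ depending on the point and on the tangent plane. If the surfaces are just closed rectifiable sets, the energy measures of a minimizing sequence $\{K_j\}$ subconverge to a Radon measure $\mu$. The difficulty is to show that $K=\spt\mu$ is again rectifiable, and that its energy does not exceed the mass of $\mu$.

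For the area functional this was done by De Lellis, Ghiraldin and Maggi \cite{DGM}, who compared $K_j$ with cones and with pieces of spheres, called cups, and applied the rectifiability theorem of Preiss. De Lellis, De Rosa and Ghiraldin \cite[Theorem 2.5]{DDG} then showed that in codimension one cups alone are enough, and that $F$ may be anisotropic. Existence theorems in every codimension are due to Harrison and Pugh \cite{HP}, Fang and Kolasi\'nski \cite{FK}, De Philippis, De Rosa and Ghiraldin \cite{DPDRG} and Labourie \cite{Lab}; see \cite{DR} for a recent account of the anisotropic theory. Those results rely on comparison with Lipschitz deformations, which is not among the hypotheses of \cite[Theorem 2.5]{DDG}.

The proof in \cite{DDG} consists of three separate comparison arguments. The first, taken from \cite{DGM}, derives a density lower bound for $\mu$ from the isoperimetric inequality on spheres and a differential inequality. The second rules out a purely unrectifiable part of $K$. It slices the components of the complement of $K$ by spheres, and transfers the information back to $K_j$ through an exhaustion by smooth domains. The third proves semicontinuity by blowing up at a point where $K$ has a tangent plane.

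In this note we replace the three arguments by one. We let $R$ be the largest rectifiable set on which the desired lower bound for $\mu$ is true; a priori $R$ could be empty. A comparison with a cup gives, for $x\in K$ and $r/2\le s<r$,
\[
\mu(B_{x,s})\le\Big(1-\kappa+C\,\frac{\Hn(R\cap B_{x,r})^{1/n}}{r-s}\Big)\,\mu(B_{x,r}),
\]
with $\kappa>0$. If $R$ had little measure in $B_{x,r}$, iterating this inequality would make $\mu$ vanish near $x$. Hence $R$ has positive lower density at every point of $K$, and so $K=R$ up to a null set. This is rectifiability and semicontinuity at the same time.

Several ingredients are borrowed. From \cite{DDG} we keep the use of the components of $B\setminus K_j$ as Caccioppoli sets, and of radial segments to join them to $\pa B$. Limits of such components, and the rectifiable sets formed by their reduced boundaries, are central to the closure theorems for homotopic spanning of Maggi, Novack and Restrepo \cite{MNR}. Hole filling is due to Widman \cite{Wid}. The iteration on shrinking balls is in the style of De Giorgi, and the use of a density bound to identify a rectifiable set with a closed one follows De Giorgi, Carriero and Leaci \cite{DCL}. Our contribution is to run these arguments on the maximal set $R$, by means of the inequality above.

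Section~\ref{s2} contains the definitions, the statement and the textbook facts that we use, all of which are also used in \cite{DDG}. Section~\ref{s3} contains the proof, which quotes no result of \cite{DDG} or \cite{DGM}.

\section{Notation and main result}\label{s2}

We work in $\R^{n+1}$, $n\ge1$. We write $B_{x,r}$ for the open ball with center $x$ and radius $r$, $|E|$ for Lebesgue measure, $\Hn$ for Hausdorff measure, and $\sigma_n:=\Hn(\pa B_{0,1})$. A Borel set $S$ is \emph{rectifiable} if countably many $C^1$ hypersurfaces cover $\Hn$-almost all of it. It then has, $\Hn$-almost everywhere, a tangent plane $T_S$ and a unit normal $\nu_S$, the latter defined up to sign. Tangent planes are local: $T_S=T_{S'}$ almost everywhere on $S\cap S'$, see \cite[Section 2.11]{AFP}.

The Lagrangian $F(x,\pi)$ is a continuous function of the point $x\in\R^{n+1}$ and of the unoriented hyperplane $\pi$, with
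\[
0<\lambda\le F(x,\pi)\le\Lambda<\infty .
\]
We also write $F(x,\nu):=|\nu|\,F(x,\nu^\perp)$ for $\nu\in\R^{n+1}$, with $F(x,0):=0$, and we call $F$ \emph{convex} if $F(x,\cdot)$ is convex for every $x$. Elliptic Lagrangians in the sense of \cite[Definition 2.4]{DDG} are convex: that definition asks this extension, with $\Lambda_n(\R^{n+1})$ identified with $\R^{n+1}$, to be $C^2$ away from $\nu=0$ and uniformly convex. The energy of a rectifiable set is
\[
\FF(S):=\int_S F(x,T_S(x))\,d\Hn(x).
\]

Fix a closed set $H\subset\R^{n+1}$ and put $U:=\R^{n+1}\setminus H$. Given a family $\PP(H)$ of relatively closed rectifiable subsets of $U$, consider the problem
\begin{equation}\label{e:plateau}
m_0:=\inf\{\FF(K):K\in\PP(H)\}.
\end{equation}
A sequence $\{K_j\}\subset\PP(H)$ is \emph{minimizing} if $\FF(K_j)\to m_0$. The next two definitions are those of \cite{DDG}.

\begin{definition}[Cup competitors]\label{d:cup}
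Let $K$ be relatively closed in $U$ and let $B\cc U$ be an open ball. Two points of $\pa B\setminus K$ are \emph{equivalent} if they are the endpoints of a continuous path which otherwise lies in $B\setminus K$. Each equivalence class $\Gamma$ determines a \emph{cup competitor} for $K$ in $B$, namely $(K\setminus B)\cup(\pa B\setminus\Gamma)$.
\end{definition}

\begin{definition}[Good class]\label{d:good}
The family $\PP(H)$ is a \emph{good class} if, given $K\in\PP(H)$ and $x\in K$, almost every $r\in(0,\dist(x,H))$ has the property that
\begin{equation}\label{e:good}
\inf\big\{\FF(J):J\in\PP(H),\ J\setminus\overline{B_{x,r}}=K\setminus\overline{B_{x,r}}\big\}\le\FF(L)
\end{equation}
for all cup competitors $L$ for $K$ in $B_{x,r}$.
\end{definition}

\begin{theorem}\label{t:main}
Let $\PP(H)$ be a good class with $m_0<\infty$, let $\{K_j\}$ be a minimizing sequence, and set $\mu_j:=F(\cdot,T_{K_j})\,\Hn\res K_j$. Along a subsequence,
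\[
\mu_j\weak\mu=\theta\,\Hn\res K\qquad\text{in }U,
\]
where $K:=\spt\mu\subset U$ is rectifiable and $\theta\ge\lambda$.

If $F$ is convex, in particular if it is elliptic, then $\theta\ge F(\cdot,T_K)$ holds $\Hn$-almost everywhere on $K$, and $\FF(K)\le\liminf_j\FF(K_j)$. If moreover $K\in\PP(H)$, then $K$ is a minimizer of \eqref{e:plateau} and $\theta=F(\cdot,T_K)$ holds $\Hn$-almost everywhere on $K$.
\end{theorem}

This is \cite[Theorem 2.5]{DDG}, with the explicit value $\lambda$ for the constant $c_0$ there, and with convexity in place of ellipticity.

We shall use the following standard facts about sets of finite perimeter in $\R^{n+1}$ and about densities.
\begin{itemize}
\item[(P1)] A bounded open set $E$ with $\Hn(\pa E)<\infty$ has finite perimeter \cite[Proposition 3.62]{AFP}.
\item[(P2)] If $E$ has finite perimeter, then its reduced boundary $\pa^*E\subset\pa E$ is rectifiable, and $D\chi_E=\nu_E\,\Hn\res\pa^*E$ with $\nu_E$ a unit normal to $\pa^*E$ \cite[Theorem 3.59]{AFP}.
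\item[(P3)] Sets $E_j$ lying in a fixed ball and having equibounded perimeters converge in $L^1$, along a subsequence, to a set $E$ of finite perimeter. Along this subsequence
\[
\int_{\pa^*E}\Psi(x,\nu_E)\,d\Hn\le\liminf_j\int_{\pa^*E_j}\Psi(x,\nu_{E_j})\,d\Hn
\]
for every continuous $\Psi\ge0$ which is convex and positively $1$-homogeneous in the second variable \cite[Theorems 3.39 and 2.38]{AFP}.
\item[(P4)] There is $\gamma=\gamma(n)$ such that $\min\{|B\cap E|,|B\setminus E|\}\le\gamma\,\Hn(B\cap\pa^*E)^{1+1/n}$ for every open ball $B$ and every set $E$ of finite perimeter \cite[Section 5.6.2]{EG}.
\item[(D1)] If $S$ is Borel and $\Hn(S)<\infty$, then $\lim_{r\to0}r^{-n}\Hn(S\cap B_{x,r})=0$ for $\Hn$-almost every $x\notin S$ \cite[Theorem 6.2]{Mat}.
\item[(D2)] If a Radon measure $\mu$ satisfies $\limsup_{r\to0}r^{-n}\mu(B_{x,r})\le C<\infty$ at every point of a Borel set $S$, then $\mu\res S\ll\Hn\res S$ \cite[Theorem 6.9]{Mat}.
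\end{itemize}

\section{Proof of Theorem \ref{t:main}}\label{s3}

We first define the set $R$ and show that, in a ball where $R$ is small, one component of the complement of $K_j$ takes up most of the volume. The cup built on this component yields the hole-filling inequality, and thus a density lower bound for $R$ on all of $K$. The theorem follows at once from that bound.

After passing to a subsequence we have $\sup_j\FF(K_j)<\infty$ and $\mu_j\weak\mu$ in $U$. In particular $\sup_j\Hn(K_j)<\infty$ and $\mu(U)\le m_0$. Let $K:=\spt\mu$. To treat both parts of the theorem together, we set
\[
\Phi(x,\nu):=\begin{cases}F(x,\nu)&\text{if $F$ is convex,}\\ \lambda|\nu|&\text{otherwise.}\end{cases}
\]
In either case $\Phi$ is continuous, each $\Phi(x,\cdot)$ is a norm, and $\lambda|\nu|\le\Phi(x,\nu)\le F(x,\nu)$. For a rectifiable set $S$ we denote by $\Phi_S$ the measure $\Phi(\cdot,\nu_S)\,\Hn\res S$.

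\subsection{The maximal rectifiable set}
Consider the family
\[
\cS:=\{S\subset U:\ S\text{ is rectifiable and }\Phi_S\le\mu\}.
\]
It contains the empty set and is closed under countable unions. Indeed, if $S_i\in\cS$ and $S_i':=S_i\setminus\bigcup_{k<i}S_k$, then by locality of tangent planes every Borel set $A\subset U$ satisfies
\[
\Phi_{\bigcup_iS_i}(A)=\sum_i\Phi_{S_i}(A\cap S_i')\le\sum_i\mu(A\cap S_i')\le\mu(A).
\]
Moreover $\Hn(S)\le m_0/\lambda$ for all $S\in\cS$. Taking the union of a maximizing sequence, we find $R\in\cS$ of largest $\Hn$-measure. Since $R\cup S\in\cS$ whenever $S\in\cS$, we have
\begin{equation}\label{e:R}
\lambda\,\Hn\res R\le\Phi_R\le\mu\qquad\text{and}\qquad\Hn(S\setminus R)=0\quad\text{for all }S\in\cS.
\end{equation}
The set $R$ is defined in terms of $\mu$ and $\Phi$ alone, so it is unaffected by passing to further subsequences of $\{K_j\}$.

\begin{lemma}[The largest component]\label{l:component}
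Let $B=B_{x,r}\cc U$, let $x_j\to x$ and put $B_j:=B_{x_j,r}$. If $\Omega_j$ is a connected component of $B_j\setminus K_j$ of largest volume, then
\[
\limsup_j|B_j\setminus\Omega_j|\le2\gamma\,\Hn(R\cap B)^{1+1/n}.
\]
\end{lemma}

\begin{proof}
Put $v_j:=|B_j\setminus\Omega_j|$ and $v:=\limsup_jv_j$. We may suppose that $v>0$ and, along a subsequence, that $0<v_j\to v$ and $B_j\cc U$. The components of the open set $B_j\setminus K_j$ have total volume $|B|$, and each has volume at most $|B|-v_j$. Collect them one at a time, and stop as soon as the collected volume reaches $v_j/2$. This produces an open set $E_j\subset B_j$ with
\[
\frac{v_j}2\le|E_j|\le|B|-\frac{v_j}2,\qquad\pa E_j\subset K_j\cup\pa B_j .
\]
By (P1)--(P3), a subsequence of $\{E_j\}$ converges in $L^1$ to a set $E\subset B$ of finite perimeter, and $\min\{|E|,|B\setminus E|\}\ge v/2$.

Let $\varphi\in C_c(B)$ be nonnegative. For large $j$ we have $\spt\varphi\subset B_j$, hence $\pa^*E_j\cap\spt\varphi\subset K_j$. Using (P3) with $\Psi=\varphi\,\Phi$, and then the locality of tangent planes and $\Phi\le F$, we get
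\[
\int\varphi\,d\Phi_{\pa^*E}\le\liminf_j\int\varphi\,d\Phi_{\pa^*E_j}\le\lim_j\int\varphi\,d\mu_j=\int\varphi\,d\mu .
\]
Thus $B\cap\pa^*E\in\cS$. By (P4) and \eqref{e:R},
\[
\frac v2\le\gamma\,\Hn(B\cap\pa^*E)^{1+1/n}\le\gamma\,\Hn(R\cap B)^{1+1/n}.\qedhere
\]
\end{proof}

\subsection{Density bounds}
In this subsection we fix an arbitrary $x\in K$ and write, for $0<r<\dist(x,H)$,
\[
m(r):=\mu(B_{x,r}),\qquad a(r):=\Hn(R\cap B_{x,r}).
\]
Both functions are nondecreasing and left continuous, and $a\le m/\lambda$ by \eqref{e:R}. The next lemma is the only place where the good class property is used.

\begin{lemma}[Hole filling]\label{l:hole}
Let $\kappa:=2^{-n}\lambda/\Lambda$. If $r/2\le s<r<\dist(x,H)$, then
\begin{equation}\label{e:hole}
m(r)\le\Lambda\sigma_nr^n\qquad\text{and}\qquad m(s)\le\Big(1-\kappa+\frac{2\gamma\,a(r)^{1/n}}{r-s}\Big)\,m(r).
\end{equation}
\end{lemma}

\begin{proof}
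Since $x\in\spt\mu$, there are points $x_j\in K_j$ with $x_j\to x$. Let $B_j$ and $\Omega_j$ be as in Lemma~\ref{l:component}. By left continuity it is enough to consider almost every $r$. We may therefore assume that $\mu(\pa B_{x,r})=0$ and that, for all large $j$, the sphere $\pa B_j$ is not contained in $K_j$ and \eqref{e:good} holds for $K_j$ in $B_j$. Then $\pa B_j\setminus K_j$ has at least one equivalence class, and each class $\Gamma$ satisfies $m_0\le\FF(K_j)-\mu_j(B_j)+\Lambda\,\Hn(\pa B_j\setminus\Gamma)$. In other words,
\begin{equation}\label{e:cup}
\mu_j(B_j)\le\Lambda\,\Hn(\pa B_j\setminus\Gamma)+\varepsilon_j,\qquad\varepsilon_j:=\FF(K_j)-m_0\to0.
\end{equation}
Every ball $B_{x,t}$ with $t<r$ is eventually contained in $B_j$, so $m(r)\le\liminf_j\mu_j(B_j)$. The first inequality in \eqref{e:hole} follows.

For the second one, consider the closed shell $A_j:=\overline{B_j}\setminus B_{x_j,s}$. Given $y\in\pa B_j$, let $I_y\subset A_j$ be the closed radial segment of length $r-s$ ending at $y$. Define the compact sets
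\[
X_j:=\{y\in\pa B_j:I_y\cap K_j\ne\emptyset\},\qquad Y_j:=\{y\in\pa B_j:I_y\cap\Omega_j=\emptyset\}.
\]
If $y\in\pa B_j\setminus(X_j\cup Y_j)$, then $y\notin K_j$ and $I_y\setminus\{y\}\subset\Omega_j$. As $\Omega_j$ is path connected, all such points are equivalent. Hence some class $\Gamma$ satisfies $\pa B_j\setminus\Gamma\subset X_j\cup Y_j$.

Because $s\ge r/2$, the radial projection of $A_j$ onto $\pa B_j$ is $2$-Lipschitz. It maps $K_j\cap A_j$ onto $X_j$, so
\[
\Hn(X_j)\le2^n\,\Hn(K_j\cap A_j)\le2^n\lambda^{-1}\mu_j(A_j).
\]
The segments $I_y$ with $y\in Y_j$ miss $\Omega_j$, so in polar coordinates
\[
|B_j\setminus\Omega_j|\ge\Hn(Y_j)\int_s^r(t/r)^n\,dt\ge2^{-n}(r-s)\,\Hn(Y_j).
\]
Inserting these two bounds in \eqref{e:cup} and multiplying by $\kappa$, we obtain
\[
\kappa\,\mu_j(B_j)\le\mu_j(A_j)+\frac{\lambda\,|B_j\setminus\Omega_j|}{r-s}+\kappa\,\varepsilon_j .
\]
Every compact neighborhood of $\overline{B_{x,r}}\setminus B_{x,s}$ in $U$ eventually contains $A_j$, and therefore $\limsup_j\mu_j(A_j)\le m(r)-m(s)$. By Lemma~\ref{l:component},
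\[
\kappa\,m(r)\le m(r)-m(s)+\frac{2\gamma\,a(r)^{1/n}}{r-s}\,\lambda\,a(r).
\]
Since $\lambda\,a(r)\le m(r)$, this proves the second inequality in \eqref{e:hole}.
\end{proof}

\begin{lemma}[Density lower bound]\label{l:density}
There is $\eta=\eta(n,\lambda,\Lambda)>0$ such that
\[
\Hn(R\cap B_{x,r})\ge\eta\,r^n\qquad\text{for all }x\in K\text{ and }0<r<\dist(x,H).
\]
\end{lemma}

\begin{proof}
Put $\tau:=1-\kappa/2\in(0,1)$ and
\[
\delta_k:=\frac{4\gamma}\kappa\,\min\Big\{\eta,\ \frac{\Lambda\sigma_n}\lambda\,\tau^k\Big\}^{1/n},\qquad k\ge0.
\]
By dominated convergence we can fix $\eta>0$ so small that $\sum_k\delta_k\le1/2$.

Suppose that $a(r)<\eta\,r^n$. Define $r_0:=r$ and $r_{k+1}:=r_k-\delta_kr$, so that $r/2\le r_{k+1}<r_k\le r$. We claim that
\begin{equation}\label{e:decay}
m(r_k)\le\Lambda\sigma_n\tau^kr^n\qquad\text{for all }k\ge0.
\end{equation}
For $k=0$ this is the first inequality in \eqref{e:hole}. If it holds for $k$, then
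\[
a(r_k)^{1/n}\le\min\Big\{a(r),\ \frac{m(r_k)}\lambda\Big\}^{1/n}\le\frac\kappa{4\gamma}\,(r_k-r_{k+1}),
\]
and the second inequality in \eqref{e:hole} gives $m(r_{k+1})\le\tau\,m(r_k)$. This proves \eqref{e:decay}. Letting $k\to\infty$ we find $m(r/2)=0$, which is impossible because $x\in\spt\mu$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}: rectifiability and semicontinuity}
Since $\Hn(R)<\infty$, Lemma~\ref{l:density} and (D1) give $\Hn(K\setminus R)=0$. Hence $K$ is rectifiable, $\Hn(K)<\infty$, and $\Phi_K\le\Phi_R\le\mu$. On the other hand $\mu=\mu\res K\ll\Hn\res K$, by the first inequality in \eqref{e:hole} and (D2). The Radon--Nikodym theorem now yields
\begin{equation}\label{e:final}
\mu=\theta\,\Hn\res K,\qquad\theta\ge\Phi(\cdot,\nu_K)\ge\lambda\quad\Hn\text{-almost everywhere on }K.
\end{equation}
This proves the first part of the theorem.

If $F$ is convex, then $\Phi=F$. Thus $\theta\ge F(\cdot,T_K)$ almost everywhere on $K$, and
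\[
\FF(K)\le\int_K\theta\,d\Hn=\mu(U)\le\liminf_j\FF(K_j)=m_0 .
\]
If in addition $K\in\PP(H)$, then $m_0\le\FF(K)$ and equality holds throughout. So $K$ is a minimizer and $\theta=F(\cdot,T_K)$ almost everywhere on $K$.\qed

\begin{remark}
By \eqref{e:R} and Lemmas \ref{l:hole} and \ref{l:density},
\[
\lambda\eta\,r^n\le\mu(B_{x,r})\le\Lambda\sigma_nr^n\qquad\text{for all }x\in K\text{ and }0<r<\dist(x,H),
\]
so we also recover the density bounds of \cite[Lemma 3.1]{DDG}. Furthermore, the proof of \eqref{e:final} works for every continuous $\Phi$ such that $\Phi(x,\cdot)$ is a norm and $\lambda|\nu|\le\Phi(x,\nu)\le F(x,\nu)$. For a nonconvex Lagrangian, $\theta$ is therefore bounded below by each such convex minorant of $F$.
\end{remark}

\end{document}
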